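\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=0.8cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Or}{\mathrm{O}}
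\newcommand{\POm}{\mathrm{P}\Omega}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\begin{center}
{\LARGE\textbf{Tori, averaging and spread}}\\[10pt]
Claude. Autonomous unpublished manuscript\\[18pt]
\begin{minipage}{0.82\textwidth}
\small The spread of a finite group measures how many nontrivial elements can always be given a common generating partner. Harper determined the sequences of almost simple groups of Lie type over a fixed field along which the spread tends to infinity, and he developed a general theory of Shintani descent in order to do so. We give a short proof of his theorem that uses neither Shintani descent nor a description of the maximal overgroups of any element. The lower bound comes from averaging over a coset of a torus. The upper bound comes from an eigenvalue calculation and the pigeonhole principle. For classical groups over a fixed field, the argument shows that either the spread is bounded or the uniform spread is exponential in the rank.
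\end{minipage}
\end{center}

\section{Introduction}\label{s:intro}

Guralnick and Kantor \cite{GK} proved that each nontrivial element of a finite simple group belongs to a generating pair. The following invariants, which go back to \cite{BW} and \cite{BGK}, measure how robust this property is.

\begin{definition*}
Let $G$ be a noncyclic finite group. Call $y\in G$ a \emph{partner} of $z\in G$ if $\gen{y,z}=G$.
\begin{enumerate}
\item The \emph{spread} $s(G)$ is the greatest $k$ such that any $k$ nontrivial elements have a common partner.
\item The \emph{uniform spread} $u(G)$ is the greatest $k$ for which these common partners can all be taken from a single conjugacy class.
\end{enumerate}
\end{definition*}

Guralnick and Shalev \cite{GSh} found the sequences of simple groups whose spread tends to infinity. For almost simple groups, the work in \cite{BG,BGH,H17,Hbook} left open the case of groups of Lie type over a fixed field, and Harper settled it as follows \cite[Theorem~1]{H}. As in \cite{H}, graph automorphisms are those of \cite[Definition~2.5.13]{GLS}.

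\begin{maintheorem}[Harper]\label{thm:main}
Let $q$ be a fixed prime power. For each $i$, let $G_i=\gen{\soc(G_i),x_i}$ be an almost simple group of Lie type over $\F_q$, and suppose that $|G_i|\to\infty$. These three conditions are equivalent:
\begin{enumerate}
\item $s(G_i)\to\infty$;
\item $u(G_i)\to\infty$;
\item only finitely many terms of the sequence satisfy one of the following:
\begin{enumerate}[{\rm (a)}]
\item $\soc(G_i)$ is $\Sp_{2m}(q)$ with $q$ even, or $\Omega_{2m+1}(q)$, for some $m$;
\item $\soc(G_i)$ is $\PSL^\pm_{2m+1}(q)$ or $\POm^\pm_{2m}(q)$ for some $m$, and some power of $x_i$ is a graph automorphism.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Our purpose is to give a simpler proof. We say that a group has \emph{type~(a)} or \emph{type~(b)} if it satisfies the corresponding condition, and we prove Theorem~\ref{thm:main} in the following form.

\begin{maintheorem}\label{thm:dichotomy}
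For each prime power $q$ there are constants $c,C>0$ with the following property. Let $G$ be an almost simple classical group over $\F_q$, of dimension $n\geq C$, with $G/\soc(G)$ cyclic.
\begin{enumerate}
\item If $G$ has type~(a) or~(b), then $s(G)\leq C$.
\item Otherwise, $u(G)\geq 2^{cn}$.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}
We make no effort to control the dependence on $q$, and the explicit upper bounds on $s(G)$ in \cite{H} are much better than ours. An exponential lower bound on $u(G)$ is also displayed in \cite[Section~5.3]{H}, although the estimate used there for reducible overgroups is only of order $q^{-\sqrt n/4}$. The other results of \cite{H} are not considered here.
\end{mainremark}

Write $G=\gen{T,x}$ with $T=\soc(G)$. The difficulty in Theorem~\ref{thm:main} is to understand the elements of the coset $Tx$. The proof in \cite{H}, which is the only one we know of, transfers these elements to another coset by Shintani descent. This requires theorems on the behaviour of subgroups and of diagonal automorphisms under the Shintani map, together with a list of the conjugacy classes of $\Out(T)$. An element is then chosen case by case, and its maximal overgroups are restricted using Aschbacher's theorem and a theorem of Guralnick and Saxl \cite{GSa}.

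We avoid these steps by working with $y^N\in T$, where $y\in Tx$ and $N=|G:T|$. Little is lost, because $N$ is bounded when $q$ is fixed. For types~(a) and~(b), the element $y^N$ always stabilises a hyperplane, and this is enough to bound the spread. In all other cases, $x$ can be chosen to centralise a semisimple element $d$ whose eigenvalues, and their ratios, have large order. A double count then shows that for at least a proportion $n^{-C}$ of the elements $y\in Tx$, the power $y^N$ has no small invariant subspace or quotient. By averaging, one of these elements lies in only polynomially many maximal subgroups, and we never need to know which subgroups they are.

Besides textbook facts on classical groups, we quote two general theorems on maximal subgroups: the bound of Guralnick, Larsen and Tiep \cite{GLT} on the number of their conjugacy classes, and the fixed point ratio bound of Liebeck and Shalev \cite{LS}. The proof in \cite{H} uses a sharper form of the latter. Both depend on the classification of finite simple groups. We use no result from \cite{H} or from any other paper on spread.

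Several of the ideas have been used before. The passage from fixed point ratios to uniform spread is the method of \cite{GK}. Averaging over the elements of a coset that have no small invariant subspace is the method of Fulman, Garzoni and Guralnick \cite{FGG}, who need a positive proportion of such elements and estimate it with generating functions. Counting elements through a torus is a standard device; see \cite{NP}. The subgroup in which we find $d$ is suggested by the target of the Shintani map in \cite{H}. Finally, bounding the spread with elements supported on a fixed small subspace follows \cite{GSh,BG} and \cite[Section~5.1]{H}. The eigenvalue calculations needed for this are known in substance; see \cite{Dye,FG} and \cite[Section~5.2]{H}.

\medskip\noindent\textbf{\emph{Organisation.}} Section~\ref{s:classical} collects what we need about classical groups and fixed point ratios. Section~\ref{s:overgroups} produces an element with few maximal overgroups. Theorems~\ref{thm:main} and~\ref{thm:dichotomy} are proved in Section~\ref{s:spread}.

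\medskip\noindent\textbf{\emph{Notation.}} The prime power $q=p^f$ is fixed, and $K=\overline{\F}_p$. The letters $c$ and $C$ denote positive constants that depend only on $q$ and may change from one occurrence to the next. \emph{The dimension $n$ is always assumed to be sufficiently large in terms of $q$.} We write $\M(G,y)$ for the set of maximal subgroups of $G$ containing $y$. The proportion of points of $G/H$ fixed by $z$ is $\fpr(z,G/H)=|z^G\cap H|/|z^G|$. The signs $+$ and $-$ in $\GL^\pm$ and $\SL^\pm$ refer to linear and unitary groups respectively.

\section{Almost simple classical groups}\label{s:classical}

Throughout, $G=\gen{T,x}$ is an almost simple classical group over $\F_q$ with socle $T$, and $N=|G:T|$. Since $|\Out(T)|\leq 8f(q+1)$, we have $N\leq C$.

\subsection{Automorphisms}

We recall the standard description of $\Aut(T)$ from \cite[Chapter~2]{GLS} and \cite[Chapter~2]{KL}. When $q$ is even, we regard $\Sp_{2m}(q)$ as $\Omega_{2m+1}(q)$. The algebraic group $X$ corresponding to $T$ is then one of
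\[
\SL_n(K),\qquad \Sp_n(K)\ \ (p\text{ odd}),\qquad \Omega_n(K)=\Or_n(K)^\circ,
\]
and type~(a) means that $X=\Omega_n(K)$ with $n$ odd.

Let $\varphi$ raise matrix entries to the $p$th power, and define an automorphism $\gamma$ of $X$, commuting with $\varphi$, as follows. If $X=\SL_n(K)$, then $g^\gamma=J^{-1}g^{-\tr}J$, where $J$ is antidiagonal with entries $1,-1,1,\dots$. Thus $J$ is symmetric for odd $n$ and alternating for even $n$. If $X=\Omega_n(K)$ with $n$ even, then $\gamma$ is conjugation by a reflection defined over $\F_p$. Otherwise $\gamma=1$.

For some $\sigma\in\{\varphi^f,\gamma\varphi^f\}$, the $p$-elements of the fixed point group $X_\sigma$ generate a group $\hT$ of the form $\SL^\pm_n(q)$, $\Sp_n(q)$ or $\Omega^\varepsilon_n(q)$, with $T=\hT/Z(\hT)$. Moreover,
\[
\Aut(T)=\Inndiag(T)\gen{\varphi,\gamma},\qquad \Inndiag(T)=(X/Z(X))_\sigma .
\]
In particular, $\Aut(T)$ acts on $\hT$. Let $\Lambda$ consist of the elements of $\gen{\varphi,\gamma}$ that induce automorphisms in $\Inndiag(T)G$. Then
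\[
\sigma\in\Lambda\quad\text{and}\quad G\leq\Inndiag(T)\Lambda .
\]
A power of $x$ is a graph automorphism precisely when $1\neq\gamma\in\Lambda$.

Let $V=F^n$ be the natural module for $\hT$, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. Elements of $T$ act on the subspaces of $V$ through their lifts to $\hT$. The module $V$ is irreducible, except that for type~(a) with $p=2$ its only proper nonzero submodule is the one-dimensional radical. So $T$ never stabilises a hyperplane. Every automorphism of $T$ is induced by a semilinear map of $V$, possibly composed with a duality if $T=\PSL_n(q)$.

\begin{lemma}\label{lem:diagonal}
If $d\in\hT$ has $n$ distinct eigenvalues, then every coset of $T$ in $\Inndiag(T)$ contains an element that fixes $d$.
\end{lemma}

\begin{proof}
The group $C_X(d)^\circ$ is a $\sigma$-stable maximal torus of $X$. Its preimage $S$ in the simply connected cover $\tX$ is a maximal torus, so it contains $Z(\tX)$. If $g\in\tX$ maps into $\Inndiag(T)$, then $g^\sigma=gz$ for some $z\in Z(\tX)$. By the Lang--Steinberg theorem, some $t\in S$ satisfies $t^\sigma=tz$. Now $t$ fixes $d$, and $gt^{-1}$ lies in $\tX_\sigma$, whose image is $T$.
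\end{proof}

\subsection{Maximal subgroups}

Here are the two theorems that we quote. The first is \cite[Theorem~1.2]{GLT}. The second is \cite[Theorem~($*$)]{LS}, restricted to the subgroups for which we need it.

\begin{theorem}[Guralnick--Larsen--Tiep]\label{thm:GLT}
There are absolute constants $a$ and $b$ such that an almost simple group of Lie type of rank $r$ over $\F_q$ has fewer than $ar^6+br\log\log q$ conjugacy classes of maximal subgroups.
\end{theorem}

\begin{theorem}[Liebeck--Shalev]\label{thm:LS}
There is an absolute constant $\epsilon>0$ with the following property. Suppose that $T$ is not a symplectic group in characteristic~$2$, and let $H$ be a maximal subgroup of $G$ such that $T\not\leq H$ and $H\cap T$ is irreducible on $V$. Then $\fpr(z,G/H)<|z^G|^{-\epsilon}$ for all $z\in G$ of prime order.
\end{theorem}

We also recall that every proper subgroup of $T$ has index at least $2^{n/2}$, a weak form of \cite[Theorem~5.2.2]{KL}. Hence
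\begin{equation}\label{eq:class}
|z^G|\geq|z^T|\geq 2^{n/2}\quad\text{for all }1\neq z\in G.
\end{equation}

\subsection{Fixed point ratios}

In this subsection, $G$ does not have type~(a). Sharp bounds for actions on subspaces can be found in \cite[Section~3]{GK}, but the crude one that we need is quick to prove. Put $Q=|F|$.

\begin{lemma}\label{lem:subspace}
Let $U$ be a $k$-dimensional subspace of $V$ with $0<k<n$, and let $t\in\hT$ be nonscalar. For uniformly random $g\in\hT$, the probability that $t$ stabilises $Ug$ is at most $C(Q^{-k}+Q^{k-n})$.
\end{lemma}

\begin{proof}
First, every $\hT$-orbit on linearly independent pairs of vectors has size at least $cQ^{2n}$. This is clear for $\SL_n(q)$. In the other cases, take two orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$, and let $W$ be their orthogonal complement. For any $v,w\in W$, the scalars in
\[
(v+e_1+\alpha f_1,\ \ w+e_2+\beta f_1+\beta'f_2)
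\]
can be chosen to make this pair isometric to a given independent pair. By Witt's lemma, the orbits of the full isometry group on independent pairs therefore have size at least $Q^{2(n-4)}$, and $\hT$ is a normal subgroup of index at most $C$ in that group. It follows that orbits on nonzero vectors have size at least $cQ^n$, and likewise for nonzero linear forms.

Consequently, a given independent pair lies in $Ug$ with probability at most $CQ^{2k-2n}$, and a given hyperplane contains $Ug$ with probability at most $CQ^{-k}$.

Suppose that $t$ stabilises $Ug$. If $t$ is scalar on $Ug$, then $Ug$ lies in one of the at most $Q-1$ eigenspaces of $t$. Each of these lies in a hyperplane, so this event has probability at most $CQ^{-k}$. Otherwise, the eigenspaces of $t$ on $Ug$ are proper subspaces, so there are at least $Q^{k-1}$ vectors $v$ such that $v$ and $vt$ are independent and both lie in $Ug$. The expected number of such $v\in V$ is at most $Q^n\cdot CQ^{2k-2n}$. By Markov's inequality, this second event has probability at most $CQ^{k-n}$.
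\end{proof}

Put $\delta=1/(10\log_2q)$. Since $|F|\leq q^2$, an element of $K^\times$ of order at least $2^{n/5}$ has degree at least $\delta n$ over $F$.

\begin{proposition}\label{prop:fpr}
Let $H$ be a maximal subgroup of $G$ not containing $T$. Suppose that every proper nonzero subspace stabilised by $H\cap T$ has dimension and codimension at least $\delta n$. Then $\fpr(z,G/H)\leq2^{-cn}$ for all $1\neq z\in G$.
\end{proposition}

\begin{proof}
Replacing $z$ by a power, we may assume that it has prime order. If $H\cap T$ is irreducible, apply Theorem~\ref{thm:LS} and \eqref{eq:class}. So let $H\cap T$ stabilise a proper nonzero subspace $U$. The group $T$ is transitive on $G/H$, and if $t,g\in T$ and $t$ fixes $Hg$, then $t$ stabilises $Ug$. Hence Lemma~\ref{lem:subspace} gives $\fpr(t,G/H)\leq C2^{-\delta n}$ for all $1\neq t\in T$.

Now choose $g\in T$ uniformly at random. By transitivity, the expected proportion of points fixed by both $z$ and $z^g$ is $\fpr(z,G/H)^2$. These points are fixed by $z^{-1}z^g\in T$, which is trivial with probability $1/|z^T|$. By \eqref{eq:class},
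\[
\fpr(z,G/H)^2\leq 2^{-n/2}+C2^{-\delta n}.\qedhere
\]
\end{proof}

\section{Elements with few maximal overgroups}\label{s:overgroups}

In this section, $G$ has neither type~(a) nor type~(b).

\subsection{An element with well separated eigenvalues}

\begin{lemma}\label{lem:element}
There is an element $d\in\hT$, fixed by $\Lambda$, with $n$ distinct eigenvalues, such that each eigenvalue and each ratio of two different eigenvalues has order at least $2^{n/5}$.
\end{lemma}

\begin{proof}
If $\Lambda\cap\gen{\gamma}=1$, then $\Lambda$ is generated by $\varphi^a$ or $\gamma\varphi^a$ for some $a\geq1$. Otherwise $\Lambda=\gen{\varphi^a,\gamma}$, and our assumption on $G$ forces $X=\SL_n(K)$ with $n$ even, so that $X_\gamma=\Sp_n(K)$. In both cases $a$ divides $f$, because $\sigma\in\Lambda$. Put $q_0=p^a$. Then $\Lambda$ fixes pointwise a subgroup $T_0\leq\hT$, acting naturally on $K^n$, which is $\SL^\pm_n(q_0)$, or is $\Sp_n(q_0)$ or $\Omega^\pm_n(q_0)$ with $n$ even.

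The corresponding group $\GL_n^\pm(q_0)$, $\Sp_n(q_0)$ or $\Or^\pm_n(q_0)$ has a cyclic maximal torus with a generator $d_0$ as follows, where $0\leq i<h$.
\[
\begin{array}{lcccc}
\hline
\text{group} & h & b & \text{order of }\mu & \text{eigenvalues of }d_0\\
\hline
\GL^\pm_n(q_0) & n & \pm q_0 & |b^h-1| & \mu^{b^i}\rule{0pt}{13pt}\\
\Sp_n(q_0),\ \Or^-_n(q_0) & n/2 & q_0 & b^h+1 & \mu^{b^i},\ \mu^{-b^i}\\
\Or^+_n(q_0) & n/2 & q_0 & b^h-1 & \mu^{b^i},\ \mu^{-b^i}\\
\hline
\end{array}
\]
Raise $d_0$ and $\mu$ to the power $2(q_0^2-1)$, obtaining $d$ and $\lambda$. Then $d\in T_0$ and $\lambda^{b^h}=\lambda^{\pm1}$. Every eigenvalue of $d$ has the same order as $\lambda$, and this is at least $cq_0^h$.

Inverting and taking $b$th powers both preserve orders. So the ratio of two entries in the list of eigenvalues of $d$ has the same order as $\lambda^u$, where $u=b^l\pm1\neq0$ and $0\leq l<h$. If $l>h/2$, raising to the power $b^{h-l}$ replaces $u$ by $\pm1\pm b^{h-l}$. We may therefore assume that $0<|u|\leq q_0^{h/2}+1$. The ratio then has order at least $cq_0^{h/2}\geq c2^{n/4}\geq2^{n/5}$. In particular, the eigenvalues are distinct.
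\end{proof}

\subsection{Counting and averaging}

\begin{proposition}\label{prop:dense}
There is a subset $Y\subseteq Tx$ with $|Y|\geq\frac12n^{-1/\delta}|T|$ such that, for all $y\in Y$, every proper nonzero subspace stabilised by $y^N$ has dimension and codimension at least $\delta n$.
\end{proposition}

\begin{proof}
Take $d$ from Lemma~\ref{lem:element}. Since $G\leq\Inndiag(T)\Lambda$, Lemma~\ref{lem:diagonal} allows us to replace $x$ by an element of $Tx$ that fixes $d$. Let $A$ be the stabiliser of $d$ in $T$, so that $Ax$ is the set of elements of $Tx$ fixing $d$. Call $y\in Tx$ \emph{regular} if a lift of $y^N$ to $\hT$ has $n$ distinct eigenvalues.

We claim that at least half of the elements of $Ax$ are regular. Let $\bar d\in A$ be the image of $d$, let $y\in Ax$, and let $t$ be a lift of $y^N$. Then $t$ commutes with $d$, so it is diagonal in an eigenbasis of $d$. Also $y\bar d^{\,i}\in Ax$, and $(y\bar d^{\,i})^N$ lifts to $td^{iN}$. Consider two basis vectors, and let $\eta$ and $\zeta$ be the ratios of the eigenvalues of $t$ and of $d$ on them. The eigenvalues of $td^{iN}$ on these vectors agree only if $\eta\zeta^{iN}=1$. As $\zeta^N$ has order at least $2^{n/5}/N$, this happens for at most a proportion $N2^{-n/5}$ of the residues $i$ modulo $|d|$. There are fewer than $n^2$ pairs of basis vectors, and $n^2N2^{-n/5}\leq\frac12$. So at least half of each coset $y\gen{\bar d}$ is regular, which proves the claim.

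Let $P$ be the set of pairs $(y,d')$ in which $y\in Tx$ is regular and $d'\in d^T$ is fixed by $y$. Conjugation by $T$ preserves $P$, so the claim gives
\[
|P|\geq|d^T|\cdot\tfrac12|A|=\tfrac12|T|.
\]
Let $Y$ be the set of first coordinates of elements of $P$. Fix $y\in Y$ and a lift $t$ of $y^N$. Since $t$ has distinct eigenvalues, $V$ is a direct sum of pairwise nonisomorphic irreducible $F\gen{t}$-modules $V_1,\dots,V_r$. The centraliser of $t$ in $\End(V)$ is thus a product of fields $F_1\times\dots\times F_r$, where $[F_j:F]=\dim V_j$. If $(y,d')\in P$, then $d'$ lies in this product, and each of its components is a root of the characteristic polynomial of $d$. These roots have degree at least $\delta n$ over $F$. Hence $\dim V_j\geq\delta n$ for every $j$, which gives the assertion about subspaces. It also gives $r\leq1/\delta$, so there are at most $n^r\leq n^{1/\delta}$ choices for $d'$. Therefore $|Y|\geq n^{-1/\delta}|P|$.
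\end{proof}

\begin{theorem}\label{thm:overgroups}
There exists $y\in Tx$ such that $|\M(G,y)|\leq n^C$ and $\fpr(z,G/H)\leq2^{-cn}$ for all $H\in\M(G,y)$ and all $1\neq z\in G$.
\end{theorem}

\begin{proof}
If a maximal subgroup $H$ meets $Tx$, then $G=TH$. So $T\not\leq H$ and $|H\cap Tx|=|T|/|G:H|$. Since $H$ has at most $|G:H|$ conjugates, each conjugacy class of maximal subgroups contributes at most $|T|$ to the sum $\sum_{y\in Tx}|\M(G,y)|$. By Theorem~\ref{thm:GLT}, this sum is at most $Cn^6|T|$.

It follows that some $y$ in the set $Y$ of Proposition~\ref{prop:dense} satisfies $|\M(G,y)|\leq Cn^{6+1/\delta}$. If $H\in\M(G,y)$, then $y^N\in H\cap T$, so Proposition~\ref{prop:fpr} applies to $H$.
\end{proof}

\section{Bounds on spread and uniform spread}\label{s:spread}

\subsection{Spread and hyperplane stabilisers}

In this subsection, $G$ has type~(a) or~(b).

\begin{lemma}\label{lem:hyperplane}
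If $G=\gen{T,y}$, then $y^N$ stabilises a hyperplane of $V$.
\end{lemma}

\begin{proof}
An element of $\GL(V)$ with an eigenvalue in $F$ stabilises a hyperplane. For type~(a) this suffices: when $n$ is odd, a maximal torus of $\Omega_n(K)$ fixes a nonzero vector, so every element of $\Omega_n(K)$ has eigenvalue~$1$.

For type~(b), the order of $y$ modulo $\Inndiag(T)$ is an even divisor $2j$ of $N$, and $y^j\in\Inndiag(T)\gamma$. It is enough to represent $y^{2j}$ by an element of $\GL(V)$ with an eigenvalue in $F$.

Suppose that $X=\SL_n(K)$ with $n$ odd. Then $y^j$ is induced by $g\gamma$ for some $g\in\GL^\pm_n(q)$. Put $B=gJ^{-1}$. As $J$ is symmetric, $y^{2j}$ is represented by $gg^\gamma=BB^{-\tr}$. The matrix $B-B^\tr$ is alternating of odd size, so $BB^{-\tr}-1=(B-B^\tr)B^{-\tr}$ is singular. Thus $gg^\gamma$ has eigenvalue~$1$.

Suppose that $X=\Omega_n(K)$ with $n$ even. Then $y^j$ is represented by a similarity $g$ of $V$. Over $K$ we have $g=\mu h$, where $h\in\Or_n(K)\setminus\Omega_n(K)$ and $\mu^2\in F$ is the multiplier of $g$. The parity of the rank of $h-1$ is the Dickson invariant of $h$ (see \cite[Theorem~11.43]{Taylor}), so this rank is odd. As $n$ is even, $h$ has eigenvalue~$1$, and so $g^2$ has eigenvalue $\mu^2$.
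\end{proof}

\begin{proposition}\label{prop:upper}
We have $s(G)\leq C$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of stabilisers in $T$ of the hyperplanes of $V$, together with the stabilisers of the $1$-spaces if $T=\PSL_n(q)$. This is an $\Aut(T)$-invariant set of proper subgroups of $T$.

Put $\ell=4N+2$ and write $V=U\oplus U'$ with $\dim U=2\ell$. If $T\neq\PSL_n(q)$, take $U$ to be nondegenerate and $U'=U^\perp$. Let $L$ be the appropriate one of $\SL(U)$, $\SU(U)$ and $\Omega(U)$, acting trivially on $U'$. Then $L$ embeds in $T$, and $q^{\ell(\ell-1)}\leq|L|\leq C$. Every orbit of $L$ on $V$ or on $V^*$ has size at most $|U|\leq q^{4\ell}$. Hence
\begin{equation}\label{eq:index}
|L:L\cap H|\leq q^{4\ell}\quad\text{for all }H\in\mathcal H.
\end{equation}

We show that no $y\in G$ is a common partner of the nontrivial elements of $L$, so that $s(G)<|L|$. This is clear unless $G=\gen{T,y}$. In that case, Lemma~\ref{lem:hyperplane} gives $y^N\in H$ for some $H\in\mathcal H$, so $y$ normalises
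\[
H_0=H\cap H^y\cap\dots\cap H^{y^{N-1}}.
\]
By \eqref{eq:index}, we have $|L:L\cap H_0|\leq q^{4\ell N}<|L|$, so there exists $1\neq z\in L\cap H_0$. Now $1<H_0<T$ and $T$ is simple, so $\gen{y,z}\leq N_G(H_0)<G$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part~(i) is Proposition~\ref{prop:upper}. For part~(ii), take $y$ from Theorem~\ref{thm:overgroups}, and choose $g\in G$ uniformly at random. If $1\neq z\in G$ and $\gen{z,y^g}\neq G$, then $z\in H^g$ for some $H\in\M(G,y)$. The probability of this is at most
\[
\sum_{H\in\M(G,y)}\fpr(z,G/H)\leq n^C2^{-cn}.
\]
So if $k<2^{cn}/n^C$, then any $k$ nontrivial elements have a common partner in $y^G$. Decreasing $c$ gives $u(G)\geq2^{cn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are only finitely many almost simple groups of Lie type over $\F_q$ of each rank. After discarding finitely many terms, we may therefore assume that each $G_i$ is classical, of a dimension $n_i$ to which Theorem~\ref{thm:dichotomy} applies, and that $n_i\to\infty$. Then (i) implies~(iii) by Theorem~\ref{thm:dichotomy}(i), and (iii) implies~(ii) by Theorem~\ref{thm:dichotomy}(ii). Finally, (ii) implies~(i) because $s(G_i)\geq u(G_i)$.
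\end{proof}

\begin{remark}
The exceptions in Theorem~\ref{thm:main} are exactly the groups for which Lemma~\ref{lem:element} fails. Indeed, for types~(a) and~(b), the calculations in Lemma~\ref{lem:hyperplane} show that every element of $X$ fixed by $\Lambda$ has an eigenvalue $\pm1$.
\end{remark}

\end{document}
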